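# A short construction of multi-solitons for the coupled lowest Landau level equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Thomann's existence theorem for multi-solitons of the coupled lowest Landau level system. After a cut-off of the nonlinearity, one Picard series produces the solution for all real times and in all exponentially weighted spaces. Conservation of mass shows that the cut-off is never active, and Taylor's formula gives the decay of all time derivatives. The proof improves the constant in the Gaussian convergence rate from $1/4$ to $1/3$. A separate computation shows that the optimal constant is $3/8$.

## 1. Introduction

Let $\mathcal E$ be the closed subspace of $L^2(\mathbb C)$ formed by the functions $f(z)e^{-|z|^2/2}$ with $f$ entire. The orthogonal projection onto $\mathcal E$ is (see [7, Chapter 2])

$$\Pi f(z)=\frac1\pi\int_{\mathbb C}e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2}f(\zeta)\,dL(\zeta),\tag{1}$$

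where $dL$ is Lebesgue measure. Let $\mathcal X^\kappa_{\mathcal E}$ be the space of $f\in\mathcal E$ for which the norm $\|e^{\kappa|z|}f\|_{L^2}$ is finite.

We study the system $i\partial_tu=\Pi(|v|^2u)$, $i\partial_tv=-\Pi(|u|^2v)$. With $w=(u,v)$, it reads

$$\partial_tw=\Pi F(w),\qquad F(u,v)=\big(-i|v|^2u,\ i|u|^2v\big).\tag{2}$$

A *solution* is a function $w\in C^1(\mathbb R,\mathcal E^2)$ satisfying (2). We use the Euclidean norm on $\mathbb C^2$. Constants, including those implied by $\lesssim$, may depend on the given waves and on fixed parameters, but never on $t$ or $z$.

### Known results

Let $R_pf(z)=f(z+p)e^{(\bar zp-z\bar p)/2}$ denote magnetic translation. For $K>0$, $a,b,\theta\in\mathbb R$ and $\gamma\in\mathbb C$, put

$$\psi_\pm(z)=\frac{K}{2\sqrt\pi}\big(1\pm i\sqrt3e^{i\theta}z\big)e^{-|z|^2/2},\qquad \alpha=\frac{\sqrt3K^2}{32\pi}e^{-i\theta},$$

$$\lambda=\frac{K^2}{32\pi}\big(7+2\sqrt3\operatorname{Im}(\gamma e^{-i\theta})\big),\qquad \mu=\frac{K^2}{32\pi}\big(-7+2\sqrt3\operatorname{Im}(\gamma e^{-i\theta})\big).$$

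Schwinte and Thomann [5, Theorem 1.6] showed that the traveling wave

$$t\longmapsto\big(e^{i(a-\lambda t)}R_{\alpha t}R_{-\bar\gamma}\psi_+,\ \ e^{i(b-\mu t)}R_{\alpha t}R_{-\bar\gamma}\psi_-\big)\tag{3}$$

is a solution. The number $\alpha$ is its speed. For distinct speeds $\alpha_1,\dots,\alpha_n$, write $\alpha_\sharp=\min_{j\ne k}|\alpha_j-\alpha_k|$.

**Theorem (Thomann [6, Theorem 1.3]).** *Let $W_1,\dots,W_n$ be waves of the form (3) with distinct speeds. For every $\kappa>0$ there is a solution $w=\sum_jW_j+r$ in $C^\infty(\mathbb R,\mathcal X^\kappa_{\mathcal E}\times\mathcal X^\kappa_{\mathcal E})$ such that, for all $c<1/4$ and all integers $m\ge0$,*

$$\|e^{\kappa|z|}\partial_t^mr(t)\|_{L^2}\lesssim e^{-c\alpha_\sharp^2t^2}\qquad(t\ge0).\tag{4}$$

Thomann also treats any traveling waves whose profiles are $O(e^{-\beta_0|z|^2})$. For these he obtains every $c<\beta_0/2$ when $m=0$, and a rate that may depend on $m$ for the derivatives.

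To my knowledge, the proof in [6] is the only one in the literature. It uses the global Cauchy theory in $\mathcal E$ and in $\mathcal X^\kappa_{\mathcal E}$ to solve (2) backwards from large final times. An energy estimate and Grönwall's lemma bound these solutions uniformly. A second such argument shows that they converge, and Montel's theorem places the limit in $\mathcal E$. Time derivatives are handled by a lemma on the Gaussian decay of differentiated waves and an induction on the differentiated error equation.

### What is new

The main contribution is the proof, in Section 2, of the following stronger statement.

**Theorem 1.** *Let $n\ge2$, let $\alpha_1,\dots,\alpha_n\in\mathbb C$ be distinct, and let $\beta_0>0$. Let $W_1,\dots,W_n$ be any solutions such that, for every $\beta<\beta_0$,*

$$|W_j(t,z)|\lesssim e^{-\beta|z+\alpha_jt|^2}\qquad(t\in\mathbb R,\ z\in\mathbb C).\tag{5}$$

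*Put $c_*=2\beta_0/3$. There is a solution $w=\sum_jW_j+r$ which lies in $C^\infty(\mathbb R,\mathcal X^\kappa_{\mathcal E}\times\mathcal X^\kappa_{\mathcal E})$ for every $\kappa\ge0$ and satisfies, for all $\kappa\ge0$, $m\ge0$ and $0<c<c_*$,*

$$|\partial_t^mr(t,z)|\lesssim e^{-c\alpha_\sharp^2t^2-\kappa|z|}\qquad(t\ge0,\ z\in\mathbb C).\tag{6}$$

The wave (3) is bounded by a constant times $(1+|z+\alpha t|)e^{-|z+\alpha t-\bar\gamma|^2/2}$, so it satisfies (5) with $\beta_0=1/2$. Applying (6) with $\kappa+1$ in place of $\kappa$ gives (4) for every $c<1/3$. Thus **Theorem 1 implies Thomann's theorem in full**. (For $n=1$ take $r=0$; smoothness is proved in Step 4 below.) It also gives his extension to general profiles, now with a rate independent of $m$.

The proof uses no Cauchy theory, no sequence of final times, no weighted energy estimate and no compactness. It needs no localization or interaction estimate for derivatives of the waves. Its only input beyond basic analysis is formula (1).

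Section 3 is a complement and is not needed for Thomann's theorem.

**Theorem 2.** *For waves of the form (3), the solution of Theorem 1 satisfies (4) and (6) for every $c<3/8$. There is a pair of such waves for which no solution satisfies (4) with $c=3/8$ for both $m=0$ and $m=1$.*

### Sources of the ideas

Le Coz, Li and Tsai [4] constructed fast multi-solitons of nonlinear Schrödinger equations by solving an integral equation from $t=+\infty$. Their contraction argument works in a ball of decaying functions on a half-line. Applied to (2), it would leave two tasks: continuing the solution to all times in the weighted spaces, and estimating its derivatives.

We avoid the first by the standard device of truncating the nonlinearity. We settle the second by the classical Landau–Kolmogorov interpolation argument; compare [1] on higher derivatives of Schrödinger multi-solitons. The kernel bounds below, and the control of the sup norm by the mass, are standard for these equations [2, 5, 6]. We include their proofs.

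## 2. Proof of Theorem 1

For $\kappa\ge0$, let $B_\kappa$ be the Banach space of continuous $f:\mathbb C\to\mathbb C^2$ with

$$\|f\|_\kappa=\sup_z e^{\kappa|z|}|f(z)|<\infty.$$

Note that $\|e^{\kappa|z|}f\|_{L^2}\lesssim\|f\|_{\kappa+1}$.

By (1), $|\Pi f|\le G*|f|$, where $G(z)=\pi^{-1}e^{-|z|^2/2}$. Since $e^{\kappa|z|}\le e^{\kappa|z-\zeta|}e^{\kappa|\zeta|}$ and $e^{\kappa|z|}G\in L^1$, the operator $\Pi$ is bounded on every $B_\kappa$. Since $\|G\|_{L^2}\le1$, the Cauchy–Schwarz inequality gives

$$\|f\|_0\le\|f\|_{L^2}\qquad(f\in\mathcal E^2).\tag{7}$$

Each $W_j$ is continuous in $B_0$ by (7), and locally bounded in every $B_\kappa$ by (5). It is therefore continuous in every $B_\kappa$, because $\|f\|_\kappa^2\le\|f\|_0\|f\|_{2\kappa}$.

### Step 1. The sum is almost a solution

Put $W=\sum_jW_j$. Then

$$\partial_tW=\Pi F(W)-D,\qquad\text{where}\quad D=\Pi\Big(F(W)-\sum_jF(W_j)\Big).$$

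We claim that, for all $\kappa\ge0$ and $0<c<c_*$,

$$\|D(t)\|_\kappa\lesssim e^{-c\alpha_\sharp^2t^2}\qquad(t\ge0).\tag{8}$$

Each term in the expansion of $F(W)-\sum_jF(W_j)$ is bounded by a product $|W_j||W_k||W_l|$ with $j,k,l$ not all equal. Put $x_j=z+\alpha_jt$ and $Q=|x_j|^2+|x_k|^2+|x_l|^2$. At least two of the three pairs of indices are unequal, so

$$3Q\ge|x_j-x_k|^2+|x_k-x_l|^2+|x_l-x_j|^2\ge2\alpha_\sharp^2t^2.$$

In particular, $|z|\le|x_j|+|\alpha_j|t\le C\sqrt Q$. Choose $\beta$ with $3c/2<\beta<\beta_0$. Then

$$e^{\kappa|z|}|W_j||W_k||W_l|\lesssim e^{C\kappa\sqrt Q-\beta Q}\lesssim e^{-3cQ/2}\le e^{-c\alpha_\sharp^2t^2}.$$

Since $\Pi$ is bounded on $B_\kappa$, this proves (8).

### Step 2. A Picard series for the truncated equation

Let $M=\sup_t\|W(t)\|_{L^2}$, which is finite by (5). Choose a real-valued $\chi\in C_c^\infty(\mathbb C^2)$ equal to $1$ on the closed ball of radius $M$, and put

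$$N(f)=\Pi\big(\chi(f)F(f)\big).$$

The function $\chi F$ is globally Lipschitz on $\mathbb C^2$ and vanishes at $0$. Hence $N:B_\kappa\to B_\kappa$ is globally Lipschitz, with some constant $L_\kappa$. By (7) we have $|W|\le M$, so $\partial_tW=N(W)-D$.

Define, for all $t\in\mathbb R$,

$$r_0=0,\qquad r_{\nu+1}(t)=-\int_t^\infty\big[N(W+r_\nu)-N(W)+D\big](s)\,ds.\tag{9}$$

This definition does not involve $\kappa$. By (8), induction and Fubini's theorem, the integrals converge in every $B_\kappa$ and

$$\|r_{\nu+1}(t)-r_\nu(t)\|_\kappa\le\int_t^\infty\frac{L_\kappa^\nu(s-t)^\nu}{\nu!}\|D(s)\|_\kappa\,ds.$$

The right sides are nonincreasing in $t$, and their sum over $\nu$ is finite by (8). So $r_\nu$ converges in every $B_\kappa$, uniformly on each half-line $[t_0,\infty)$, to a continuous function $r$ with

$$\|r(t)\|_\kappa\le\int_t^\infty e^{L_\kappa(s-t)}\|D(s)\|_\kappa\,ds.$$

Given $0<c<c_*$, apply (8) with some $c'\in(c,c_*)$. For $t\ge0$ we get

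$$\|r(t)\|_\kappa\lesssim e^{-c\alpha_\sharp^2t^2}\int_0^\infty e^{L_\kappa s-(c'-c)\alpha_\sharp^2s^2}ds\lesssim e^{-c\alpha_\sharp^2t^2}.\tag{10}$$

The same bounds hold for all the $r_\nu$, so dominated convergence lets us pass to the limit in (9). The integrand takes values in $\mathcal E^2$, and $B_1$ embeds in $L^2$. Therefore $w=W+r$ belongs to $C^1(\mathbb R,\mathcal E^2)$ and satisfies $\partial_tw=N(w)$.

### Step 3. The cut-off is never active

We have $\operatorname{Re}\langle F(\xi),\xi\rangle=0$ for every $\xi\in\mathbb C^2$. Since $\Pi$ is self-adjoint and $\Pi w=w$,

$$\frac d{dt}\|w\|_{L^2}^2=2\int_{\mathbb C}\chi(w)\operatorname{Re}\langle F(w),w\rangle\,dL=0.$$

By (7) and (10), for every $t\in\mathbb R$,

$$\|w(t)\|_0\le\|w(t)\|_{L^2}=\lim_{s\to+\infty}\|W(s)+r(s)\|_{L^2}\le M.$$

Thus $\chi(w)\equiv1$, and $w$ solves (2) on all of $\mathbb R$.

### Step 4. Time derivatives

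Let $y$ be any of the solutions $w,W_1,\dots,W_n$. It is continuous in every $B_\kappa$ and bounded in $B_0$. By (2),

$$y(t)=y(0)+\int_0^tT(y,y,y)\,ds,$$

where $T$ is a real-trilinear map that is bounded on every $B_\kappa$. Hence $y\in C^\infty(\mathbb R,B_\kappa)$ for all $\kappa$, which gives the asserted smoothness in $\mathcal X^\kappa_{\mathcal E}\times\mathcal X^\kappa_{\mathcal E}$. By the Leibniz rule and induction, every time derivative of $y$ is bounded in $B_0$. Since $r=w-\sum_jW_j$, we obtain

$$|\partial_t^\ell r(t,z)|\lesssim1\qquad\text{for each }\ell\ge0.\tag{11}$$

We now interpolate between (10) and (11). Fix an integer $\ell>m$. Given $t\ge0$ and $z\in\mathbb C$, put

$$\varepsilon=e^{-c\alpha_\sharp^2t^2-\kappa|z|},\qquad g(x)=r(t+\varepsilon^{1/\ell}x,\,z)\quad(0\le x\le1).$$

Then $|g|\lesssim\varepsilon$ by (10), and $|g^{(\ell)}|\lesssim\varepsilon$ by (11). So the Taylor polynomial of $g$ at $0$ of degree $\ell-1$ is $O(\varepsilon)$ on $[0,1]$. All norms on polynomials of degree less than $\ell$ are equivalent, so its coefficients are $O(\varepsilon)$ too. In particular $|g^{(m)}(0)|\lesssim\varepsilon$, that is,

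$$|\partial_t^mr(t,z)|\lesssim\varepsilon^{1-m/\ell}=e^{-(1-m/\ell)(c\alpha_\sharp^2t^2+\kappa|z|)}.$$

Since $\ell$ and $\kappa$ can be taken arbitrarily large, and $c$ arbitrarily close to $c_*$, this proves (6). ∎

## 3. The optimal constant: proof of Theorem 2

Let $h$ be a polynomial or the exponential of a linear function, and let $q\in\mathbb C$. Then

$$\Pi\big(h(z)e^{q\bar z-3|z|^2/2}\big)=\tfrac12\,h\Big(\frac{z+q}2\Big)e^{-|z|^2/2}.\tag{12}$$

To see this, expand in power series in (1) and use $\int\zeta^k\bar\zeta^le^{-2|\zeta|^2}dL=\delta_{kl}\,\pi k!/2^{k+1}$. This identity is a generating-function form of the product rule in [3, Lemma 8.1].

Let $e_p(z)=e^{\bar pz-|z|^2/2-|p|^2/2}$, so that $e_p=R_{-p}e_0$. Taking $h(z)=e^{(\bar p+\bar s)z}$ in (12) gives, for $p,q,s\in\mathbb C$,

$$|\Pi(e_p\overline{e_q}e_s)(z)|=\tfrac12e^{-S/4},\qquad S=|z-p|^2+|p-q|^2+|q-s|^2+|s-z|^2.\tag{13}$$

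### Upper bound

Steps 2–4 use the value of $c_*$ only through (8). It therefore suffices to prove (8) for $0<c<3/8$.

For $k=0,1$ we have

$$z^ke_0(z)=\frac{e^{1/2}}{2\pi}\int_0^{2\pi}e^{ik\phi}\,e_{e^{i\phi}}(z)\,d\phi.$$

Also, $R_qe_p$ equals $e_{p-q}$ times a constant of modulus one. Hence each component of $W_j(t)$ is an average of the functions $e_p$, with uniformly bounded coefficients, over the circle $|p+\alpha_jt-\bar\gamma_j|=1$.

It is thus enough to bound (13) when $p,q,s$ lie on the circles of three waves that are not all the same. At least two of the distances $|p-q|$, $|q-s|$, $|p-s|$ are then at least $\alpha_\sharp t-C$. Therefore

$$S\ge|p-q|^2+|q-s|^2+\tfrac12|p-s|^2\ge\tfrac32(\alpha_\sharp t-C)_+^2.$$

In particular, $|z|\le|z-p|+|p|\lesssim1+\sqrt S$. For $c<c'<3/8$ it follows that

$$e^{\kappa|z|-S/4}\lesssim e^{-2c'S/3}\le e^{-c'(\alpha_\sharp t-C)_+^2}\lesssim e^{-c\alpha_\sharp^2t^2}.$$

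This proves (8) for every $c<3/8$.

We record one refinement for use below. If $p$ and $s$ come from one wave and $q$ from another, then $S\ge2(\alpha_\sharp t-C)_+^2$. Such terms obey the same bound for every $c<1/2$.

### Sharpness

Take $K=2\sqrt\pi$ and $a=b=\gamma=0$ for both waves, with $\theta_1=0$ and $\theta_2=\pi$. Write $W_j=(u_j,v_j)$ and $p=-\alpha_1t\in\mathbb R$. Then $\alpha_\sharp^2t^2=4p^2$, $W_2(t,z)=W_1(t,-z)$, and

$$u_1=e^{-i\lambda t}\big(1+i\sqrt3(z-p)\big)e_p,\qquad v_1=e^{-i\mu t}\big(1-i\sqrt3(z-p)\big)e_p.$$

The first component of $D$ is

$$-i\,\Pi\big[(u_1v_2+u_2v_1)(\bar v_1+\bar v_2)\big]-i\,\Pi\big[u_1v_1\bar v_2+u_2v_2\bar v_1\big].$$

By the refinement above, the second term is $o(e^{-3p^2/2})$ in the sup norm as $t\to+\infty$.

For the first term, put $h(z)=1+3p^2-3z^2$. Multiplying out gives

$$(u_1v_2+u_2v_1)\bar v_1=2e^{-i\lambda t-3p^2/2}\,h(z)\big(1+i\sqrt3(\bar z-p)\big)e^{p\bar z-3|z|^2/2}.$$

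By (12) and its derivative in $q$, the projection of this function takes at $z=0$ the value

$$e^{-i\lambda t-3p^2/2}\Big[(1-i\sqrt3p)\,h(p/2)+\tfrac{i\sqrt3}2\,h'(p/2)\Big].$$

The bracket has real part $h(p/2)=1+9p^2/4$. By the symmetry $z\mapsto-z$, the term containing $\bar v_2$ contributes the same value. Since $3p^2/2=3\alpha_\sharp^2t^2/8$, we conclude that

$$\|D(t)\|_0\gtrsim t^2e^{-3\alpha_\sharp^2t^2/8}\qquad\text{for large }t.\tag{14}$$

Now suppose that a solution $W+r$ satisfies (4) with $c=3/8$ for $m=0$ and $m=1$. The equation gives

$$D=\partial_tr-\Pi\big(F(W+r)-F(W)\big).$$

By (7), $W$ and $r$ are bounded for $t\ge0$, and so

$$\|D(t)\|_0\lesssim\|\partial_tr(t)\|_0+\|r(t)\|_0\lesssim e^{-3\alpha_\sharp^2t^2/8}.$$

This contradicts (14). ∎
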